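\documentclass[a4paper]{article}
\usepackage{latexsym}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\Proof}{\noindent{\bf Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Nn}{{\mathbb N}}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\SR}{{\rm SR}}
\newcommand{\preview}[3]{\par\medskip\noindent
  {\bf #1~\ref{#2}}\ {\it #3}\par\medskip}

\title{A short proof that simplicial rook graphs\\ are integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertices of the simplicial rook graph $\SR(m,n)$ are the ways to write
$n$ as an ordered sum of $m$ nonnegative integers, and an edge changes
exactly two summands. Brouwer, Cioab\u{a}, Haemers and Vermette proved that
its eigenvalues are integers. We give a short proof: summing an eigenvector
over suitably chosen coordinates yields an eigenvector of a smaller
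simplicial rook graph, and changes the eigenvalue by an integer.
The same step determines the second largest eigenvalue.
\end{abstract}

\section{Introduction}
Write $\Nn = \{0,1,2,\ldots\}$, and write $|x|$ for the sum of the
coordinates of a vector~$x$. For $m,n \in \Nn$, the {\em simplicial rook
graph} $\SR(m,n)$ has vertex set $X = \{x \in \Nn^m : |x| = n\}$, with
$x \sim y$ when $x_i \ne y_i$ for exactly two indices $i$.
A vertex $x$ has $x_j+x_k$ neighbors that differ from it in positions $j$
and $k$, so every vertex has valency $\sum_{j<k} (x_j+x_k) = (m-1)n$.

Martin \& Wagner \cite{MW} found the spectrum for $m=3$ and conjectured that
it is always integral. Their conjecture was proved by
Brouwer, Cioab\u{a}, Haemers \& Vermette \cite[Theorem 2.1]{BCHV}.
The purpose of this note is to give a simpler proof.

\preview{Theorem}{main}{For all $m,n \in \Nn$, the adjacency matrix of
$\SR(m,n)$ has only integer eigenvalues.}

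The proof in \cite{BCHV}, the only earlier one known to us, makes the
adjacency matrix triangular. It uses all sets of vertices obtained by
partitioning the coordinate positions and prescribing the sum on each part.
These sets are ordered by the number of parts, and then lexicographically by
the sorted list of pairs (sum, size) of the parts. Every pair of positions in
different parts must then be oriented so that the two families of new sets it
produces come earlier in this order.

We only prescribe the values of some of the coordinates. The new observation
is that moves among the prescribed coordinates need not be made triangular:
they form a smaller simplicial rook graph, and can be left to an induction
on~$m$. The partitions, their ordering and the orientations are then no longer
needed, and it suffices to minimize a single integer.

Our sets are among those of \cite{BCHV}, and the counts in (ii) and (iii)
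below are special cases of counts made there. For $m=3$ and one prescribed
coordinate the computation already occurs in \cite[\S2.1]{MW}.
No result of either paper is assumed.

The reduction to a smaller graph also gives the following.

\preview{Proposition}{second}{Let $m \ge 2$ and $n \ge 1$. Then the second
largest eigenvalue of $\SR(m,n)$ is $(m-2)n-(m-1)$.}

\section{Integrality of the spectrum}

\begin{Theorem} \label{main}
For all $m,n \in \Nn$, the adjacency matrix of $\SR(m,n)$ has only integer
eigenvalues.
\end{Theorem}
\Proof
Use induction on $m$, for all $n$ at once. For $m=0$ there is at most one
vertex. Let $m \ge 1$, and let $f \in \Rr^X$ be an eigenvector with
eigenvalue $\theta$. For $T \subseteq \{1,\ldots,m\}$ and $u \in \Nn^T$, put
$$
[u] = \{ x \in X : x_i = u_i \mbox{ for all } i \in T \},
\qquad f[u] = \sum_{x \in [u]} f(x),
$$
and call $|T| + 2|u|$ the {\em weight} of $u$.

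Choose $T$ and $v \in \Nn^T$ such that $f[v] \ne 0$ and the weight of $v$ is
as small as possible. (This can be done, since $f[x] = f(x)$ for $x \in X$.)
Put $t = |T|$ and $d = |v|$. Then $d \le n$, since $[v]$ is nonempty.
Also $t < m$, since otherwise we could omit a coordinate of $v$ without
changing $[v]$.

View the $u \in \Nn^T$ with $|u| = d$ as the vertices of $\SR(t,d)$.
We claim that each of them satisfies
\begin{equation} \label{key}
\theta f[u] = \sum_{w \sim u} f[w] + c f[u],
\quad\mbox{where}\quad c = (m-t-1)(n-d) - t(m-t).
\end{equation}
Since $f[v] \ne 0$, this says that $u \mapsto f[u]$ is an eigenvector of
$\SR(t,d)$ with eigenvalue $\theta - c$. By induction $\theta - c$ is an
integer, and hence so is $\theta$.

It remains to prove (\ref{key}). Its left hand side is the sum of $f(y)$ over
all pairs $(x,y)$ with $x \in [u]$ and $y \sim x$. Sort these pairs by the two
positions $j,k$ in which $x$ and $y$ differ.

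\smallskip
(i) {\em Both positions lie in $T$.}
The $y$ that occur are the elements of the sets $[w]$ with $w \sim u$,
and each occurs once. These pairs contribute $\sum_{w \sim u} f[w]$.

\smallskip
(ii) {\em Neither position lies in $T$.}
These are the pairs with $y \in [u]$. Since $[u]$ induces a copy of
$\SR(m-t,n-d)$, they contribute $(m-t-1)(n-d) f[u]$.

\smallskip
(iii) {\em Exactly one position lies in $T$.}
Fix one of the $t(m-t)$ choices of $j \in T$ and $k \notin T$, and let $u'$ be
$u$ with its $j$-coordinate omitted. Now $y \in [u']$, and $y$ determines $x$
by $x_j = u_j$ and $x_k = y_j+y_k-u_j$. So every $y \in [u']$ occurs once,
except those with $y_j+y_k < u_j$ (where $x_k$ would be negative) and those
with $y_j = u_j$ (where $x$ would equal $y$). The contribution is therefore
$$
f[u'] \; - \sum_{a,b \in \Nn,~ a+b < u_j} f[u',a,b] \; - \; f[u],
$$
where $(u',a,b)$ extends $u'$ by $a$ in position $j$ and $b$ in position $k$.
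The weight of $u'$ is at most $(t-1)+2d$, and that of $(u',a,b)$ is at most
$(t+1)+2(d-1)$. Both are less than $t+2d$, so by the choice of $v$ all terms
vanish except $-f[u]$.

\smallskip
Adding the contributions gives (\ref{key}).
\qed

\section{The second largest eigenvalue}
That the number below is an eigenvalue is contained in
\cite[Proposition 5.1]{BCHV}. Equation (\ref{key}) shows that only the
valency exceeds it.

\begin{Proposition} \label{second}
Let $m \ge 2$ and $n \ge 1$. Then the second largest eigenvalue of
$\SR(m,n)$ is $(m-2)n-(m-1)$.
\end{Proposition}
\Proof
Apply the preceding proof to an eigenvector $f$ orthogonal to the all-1
vector. Then $T$ is nonempty, so $1 \le t \le m-1$. The eigenvalue
$\theta - c$ of $\SR(t,d)$ is at most the valency $(t-1)d$, and hence
$$
\theta \le (t-1)d + (m-t-1)(n-d) - t(m-t) \le (m-2)n - (m-1).
$$
To see that the bound is attained, note that a vertex $x$ with $x_1 = 0$ has
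$n$ neighbors $y$ with $y_1 > 0$, while a vertex $x$ with $x_1 > 0$ has $m-1$
neighbors $y$ with $y_1 = 0$. So the vector that equals $n$ where $x_1 = 0$,
and $1-m$ elsewhere, is an eigenvector with eigenvalue
$(m-1)n - n - (m-1)$.
\qed

\end{document}
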